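\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}\newcommand{\ft}{\mathfrak t}\newcommand{\fw}{\mathfrak w}
\newcommand{\fz}{\mathfrak z}\newcommand{\fsp}{\mathfrak{sp}}\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\mH}{\mathsf H}\newcommand{\mE}{\mathsf E}\newcommand{\mS}{\mathsf S}
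\newcommand{\rd}{\mathrm d}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\id}{id}\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Isom}{Isom}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Span}{span}\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Symplectic Lie algebras with arbitrary center}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fischer gave a cohomological classification scheme for symplectic Lie algebras with degenerate center. We give such a scheme for all symplectic Lie algebras. It rests on a canonical isotropic ideal which vanishes only for a class of metabelian algebras that we list explicitly. We also show that every unimodular symplectic Lie algebra is a modification of a nilpotent one, and that the nilpotent algebra and the modification are unique up to isomorphism. As an application, we list all non-nilpotent unimodular symplectic Lie algebras of dimension six up to isomorphism.
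\end{abstract}

\section{Introduction}

A symplectic Lie algebra is a finite-dimensional real Lie algebra $\fg$ together with a non-degenerate closed $2$-form $\omega$. Isomorphisms are required to preserve the forms. These algebras correspond to simply connected Lie groups with left-invariant symplectic forms, and only the unimodular ones can give rise to compact quotients by lattices.

The usual tool in arbitrary dimension is reduction: an isotropic ideal $\fj$ yields a smaller symplectic Lie algebra $\fj^\bot/\fj$. Inverse constructions were developed by Medina and Revoy \cite{MR}, Dardi\'e and Medina \cite{DM}, and Baues and Cort\'es \cite{BC}. Recently Abouqateb, Benayadi and Dani \cite{ABD} showed that every solvable symplectic Lie algebra is built by double extensions by lines and planes from an irreducible one, that is, one without nonzero isotropic ideals. The irreducible algebras are classified in \cite{BC,AEM}. These inductive descriptions depend on choices of ideals, so they do not decide when two of the resulting algebras are isomorphic.

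Fischer \cite{Fi} solved this problem for algebras whose center $\fz$ is degenerate. He reduces by the canonical ideal $\fz\cap\fz^\bot$ and identifies the isomorphism classes with orbits in certain cohomology sets. His scheme does not reach algebras with trivial center, such as Frobenius Lie algebras. Outside the nilpotent case it is also not closed, because it needs all symplectic Lie algebras of smaller dimension as input, including those it does not reach.

The aim of this paper is to remove the hypothesis on the center. We make no assumption of solvability either.

\medskip
The main idea is to replace the center by the socle $\fs$, the sum of all minimal ideals. The use of socles to produce canonical isotropic ideals comes from the theory of metric Lie algebras, see Kath and Olbrich \cite{KO}. The subspace
\[\fj(\fg):=\fs\cap\fs^\bot\]
is an isotropic ideal containing $\fz\cap\fz^\bot$. It vanishes exactly when $\fg=\fb\ltimes V$, where $V$ is a symplectic vector space and $\fb\subset\fsp(V)$ consists of commuting semisimple maps. We call these algebras toral, and we give an explicit description of the set $\Tor(2n)$ of their isomorphism classes in dimension $2n$. No canonical ideal compatible with complexification can vanish on a smaller class (Theorem \ref{th:toral}).

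In general $\fj(\fg)^\bot$ is not an ideal, so $\fl=\fg/\fj(\fg)^\bot$ is merely a vector space on which $\fg$ acts affinely. We define cohomology sets $H^2(\fl,\fa,\omega_\fa)$ for this situation and describe the subsets $H^2(\fl,\fa,\omega_\fa)_\sharp$ that belong to the canonical ideal. Our main result (Theorem \ref{th:main}) is a bijection
\[\Isom(2n)\;\cong\;\Tor(2n)\;\sqcup\;\coprod_{m=1}^n\ \coprod_{\fa\in\Isom(2n-2m)}H^2(\R^m,\fa,\omega_\fa)_\sharp/G.\]
Here $\Isom(2n)$ is the set of isomorphism classes of \emph{all} symplectic Lie algebras of dimension $2n$, and $G=GL(m,\R)\times\Aut(\fa,\omega_\fa)$. This recursion is closed. The cohomology sets are non-linear, as in \cite{Fi}. However, once $\fg/\fj$ and its affine action are fixed, the remaining problem is linear and is governed by an obstruction class and a cohomology group (Theorem \ref{th:linear}). Bracket formulas for extensions along non-central isotropic ideals already appear in \cite{DM,ABD}, and our passage from standard models to orbit spaces follows \cite{Fi}.

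The recursion cannot be replaced by a bounded number of reductions (Remark \ref{rem:aff}). For unimodular algebras, however, all non-central steps can be replaced by a single elementary one. Theorem \ref{th:unimod} identifies their isomorphism classes with
\[\coprod_{\fn}\mathcal M(\fn,\omega)/\Aut(\fn,\omega),\]
where $\fn$ runs through the nilpotent symplectic Lie algebras of the same dimension and $\mathcal M(\fn,\omega)$ consists of certain linear maps from $\fn/[\fn,\fn]$ to commuting semisimple symplectic derivations. Without the forms, this is the classical nilshadow construction \cite{Ma,AG}. Kasuya \cite{Ka} showed that the corresponding nilpotent group of a compact symplectic solvmanifold has an invariant symplectic form. What we add is that the given form itself comes from the nilshadow, in a way that is unique up to isomorphism.

Finally, we use this to classify the non-nilpotent unimodular symplectic Lie algebras of dimension six (Theorem \ref{th:list}). The underlying Lie algebras were determined by Macr\`i \cite{Mac}. Classifications including the forms are known in the nilpotent case \cite{GKM,Fi} and in the irreducible case \cite{BC,AEM}. We know of no earlier one for the whole unimodular class.

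\medskip
The paper is organized as follows. Section \ref{s:ideal} treats the canonical ideal and toral algebras. Sections \ref{s:quad}--\ref{s:classes} develop the extension theory, and Section \ref{s:iso} contains the classification scheme. Section \ref{s:unimod} deals with unimodular algebras, and Section \ref{s:six} with dimension six.

\section{Symplectic Lie algebras with arbitrary center}

Our convention is $\rd\omega(X,Y,Z)=-\sum_{\rm cycl}\omega([X,Y],Z)$. If $\omega$ is symplectic, then $\rd\omega=0$ implies that the orthogonal space of an ideal is a subalgebra, that an isotropic ideal $\fj$ is abelian, and that $\fj^\bot/\fj$ is a symplectic Lie algebra.

\subsection{The canonical isotropic ideal}\label{s:ideal}

Let $\fs=\fs(\fg)$ be the sum of the minimal ideals of $\fg$. It is the largest semisimple submodule of the adjoint module.

\begin{lemma}\label{l:socle}
Let $(\fg,\omega)$ be symplectic. If $\fg$ is reductive, it is abelian. In general, $\fs$ is abelian, $\omega|_{\fs\times\fs}$ is $\fg$-invariant, and $\fj(\fg):=\fs\cap\fs^\bot$ is an isotropic ideal. It contains $\fz\cap\fz^\bot$, with equality if $\fg$ is nilpotent.
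\end{lemma}

\begin{proof}
Let $\fk$ be a semisimple ideal and $\fk'$ its centralizer. Then $\fg=\fk\oplus\fk'$ and $\omega(\fk,\fk')=\omega([\fk,\fk],\fk')=0$, so $\fk$ is non-degenerate. By Whitehead's lemma, $\omega|_{\fk\times\fk}=B(X_0,[\cdot,\cdot])$ for some $X_0\in\fk$, where $B$ is the Killing form. The vector $X_0$ lies in the kernel of this form. Hence $X_0=0$ and $\fk=0$.

This proves the first claim and shows that all minimal ideals are abelian. Distinct minimal ideals commute, so $\fs$ is abelian. For $u,v\in\fs$ the equation $\rd\omega(X,u,v)=0$ now reads $\omega([X,u],v)+\omega(u,[X,v])=0$. Thus $\fj(\fg)$ is an ideal. Finally, $\fs=\fz\oplus[\fg,\fs]$ and $\fz\perp[\fg,\fg]$, and $\fs=\fz$ if $\fg$ is nilpotent.
\end{proof}

\begin{definition}
Let $(V,\omega_V)$ be a symplectic vector space, regarded as an abelian Lie algebra. Let $\fb\subset\fsp(V)$ be an abelian subalgebra of semisimple maps and let $\omega_\fb$ be a non-degenerate $2$-form on $\fb$. A symplectic Lie algebra isomorphic to $(\fb\ltimes V,\omega_\fb\oplus\omega_V)$ is called \emph{toral}.
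\end{definition}

\begin{theorem}\label{th:toral}
For a symplectic Lie algebra the following are equivalent:
\begin{itemize}
\item[(i)] $\fj(\fg)=0$;
\item[(ii)] $\fg$ is toral;
\item[(iii)] $\fg_\C$ has no nonzero isotropic ideal invariant under $\Aut(\fg_\C,\omega_\C)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). The argument resembles the treatment of irreducible algebras in \cite{BC}. The subalgebra $\fb=\fs^\bot$ is a non-degenerate complement of $\fs$. By Lemma \ref{l:socle} it acts on $\fs$ through $\fsp(\fs)$. The kernel of this action is an ideal of $\fg$ meeting $\fs$ trivially, so it is zero. A Lie algebra with a faithful semisimple module is reductive, and its center acts by semisimple maps \cite[I, \S6]{Bo}. Since $\fb$ is symplectic, it is abelian by Lemma \ref{l:socle}.

(ii)$\Rightarrow$(iii). Write $V_\C=\bigoplus V_\chi$ as a sum of weight spaces. The form pairs $V_\chi$ with $V_{-\chi}$. Let $\mathfrak i\ne0$ be an invariant ideal. Since $V_\C$ is its own centralizer, $\mathfrak i$ meets $V_\C$, and hence some $V_\chi$, nontrivially. The group $Sp(V_0)\times\prod_{\{\pm\chi\},\,\chi\neq0}GL(V_\chi)$ acts by automorphisms, so $V_\chi\subset\mathfrak i$. Using dual bases, choose $P\in Sp(V_\C)$ with $PV_{\chi'}=V_{-\chi'}$ for all $\chi'$. Then $(-\id_\fb)\oplus P$ is an automorphism. So $V_{-\chi}\subset\mathfrak i$, and $\mathfrak i$ is not isotropic.

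(iii)$\Rightarrow$(i). The socle of $\fg_\C$ is stable under conjugation, and a module is semisimple if and only if its complexification is. Hence $\fs(\fg_\C)=\fs(\fg)_\C$, and $\fj(\fg)_\C$ is an invariant isotropic ideal.
\end{proof}

We now list the toral algebras. Throughout the paper,
\[\mH=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \mE=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\]
For an abelian Lie algebra $\fb$ and $\lambda,\mu\in\fb^*$, we call the following symplectic $\fb$-modules \emph{blocks}:
\begin{itemize}
\item $V_h(\lambda)=\R^2$ with the action $\lambda\otimes\mH$;
\item $V_e(\lambda)=\R^2$ with the action $\lambda\otimes\mE$, where $\lambda\ne0$;
\item $V_c(\lambda,\mu)=(\C^2,\operatorname{Re}(\rd z\wedge\rd w))$ with the action $(\lambda+i\mu)\otimes\mH$, where $\lambda\ne0$ and $\mu\ne0$.
\end{itemize}
We identify $V_h(\lambda)$ with $V_h(-\lambda)$, and we identify the four blocks $V_c(\pm\lambda,\pm\mu)$. Let $\Tor(2n)$ be the disjoint union, over $0\le k\le n$, of the sets of $Sp(2k,\R)$-orbits of multisets of blocks for $\fb=\R^{2k}$ whose dimensions add up to $2n-2k$ and whose covectors span $\fb^*$.

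The next lemma is a simultaneous version of Williamson's normal form \cite{Wi}. For irreducible algebras, where only the blocks $V_e$ occur, see \cite{AEM}.

\begin{lemma}\label{l:blocks}
A semisimple module of an abelian Lie algebra with an invariant symplectic form is an orthogonal sum of blocks, and the multiset of blocks is unique. The isomorphism classes of $2n$-dimensional toral algebras correspond bijectively to $\Tor(2n)$.
\end{lemma}

\begin{proof}
The module is the orthogonal sum of canonical summands, one for each set of weights $\{\pm\chi,\pm\bar\chi\}$. For $\chi=0$ the summand is a multiple of $V_h(0)$.

If $\operatorname{Re}\chi\ne0$, the summand is $U\oplus U^*$ with its standard form, where $U$ is the submodule with weights $\chi,\bar\chi$. It is therefore determined by its dimension, and is a multiple of $V_h(\chi)$ or of $V_c(\operatorname{Re}\chi,\operatorname{Im}\chi)$.

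If $\chi=i\lambda\neq0$, the action is $\lambda\otimes J$ with $J^2=-1$. Then $\omega(\cdot,J\cdot)$ is the real part of a Hermitian form, whose signature gives the multiplicities of $V_e(\lambda)$ and $V_e(-\lambda)$.

In a toral algebra $V\subset\fs$. Since $\fs$ is abelian and $V$ is its own centralizer, $V=\fs$. So isomorphisms preserve $V$ and $\fb=V^\bot$. The spanning condition expresses that $\fb$ acts faithfully.
\end{proof}

\subsection{Quadratic extensions of symplectic Lie algebras}\label{s:quad}

From now on $\fl$ is a vector space and $(\fa,\omega_\fa)$ is a symplectic Lie algebra. We use the terminology of \cite{Fi}, but allow arbitrary isotropic ideals.

\begin{definition}
A \emph{quadratic extension} of $\fl$ by $\fa$ is a tuple $(\fg,\fj,i,p)$. Here $\fg$ is a symplectic Lie algebra, $\fj$ is an isotropic ideal, $i:\fa\to\fj^\bot/\fj$ is an isomorphism of symplectic Lie algebras, and $p:\fg/\fj^\bot\to\fl$ is a linear isomorphism. It is \emph{balanced} if $\fj=\fj(\fg)$. An \emph{equivalence} of two quadratic extensions is an isomorphism of symplectic Lie algebras that respects $\fj$, $i$ and $p$.
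\end{definition}

By Theorem \ref{th:toral}, a symplectic Lie algebra is a balanced quadratic extension with $\fl\ne0$ if and only if it is not toral.

\subsection{Flat extensions}

We first describe the structure carried by $\fg/\fj$. Let $\fh$ be the vector space $\fa\oplus\fl$ and let $q:\fh\to\fl$ be the projection.

\begin{definition}
A \emph{flat extension} $F=([\cdot,\cdot]_\fh,\rho)$ consists of a Lie bracket on $\fh$ extending that of $\fa$ and a representation $\rho:\fh\to\mathfrak{gl}(\fl)$ such that
\begin{equation}\label{e:flat}
q[X,Y]_\fh=\rho(X)qY-\rho(Y)qX\qquad(X,Y\in\fh).
\end{equation}
\end{definition}

By \eqref{e:flat}, there are $\xi:\fl\to\mathfrak{gl}(\fa)$ and $\alpha:\Lambda^2\fl\to\fa$ with
\[[L,A]_\fh=\xi(L)A-\rho(A)L,\qquad [L_1,L_2]_\fh=\alpha(L_1,L_2)+\rho(L_1)L_2-\rho(L_2)L_1.\]
For $\rho=0$ a flat extension is a factor system $(\xi,\alpha)$ of the abelian Lie algebra $\fl$, as in \cite{Fi}. Only semisimple $\rho$ will occur in the classification. The next lemma shows that $\fh$ is then still given by an ordinary factor system, with $\fl$ replaced by a Lie algebra of a simple explicit shape.

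\begin{lemma}
Let $\rho$ be semisimple, so that $\fr=\rho(\fh)$ is reductive, and put $\fk=\fa\cap\ker\rho$. Then $\fk$ is an ideal of $\fh$. There are a module decomposition $\fl=\fl_1\oplus\fl_2\oplus\fl_3$ and an isomorphism $\fh/\fk\cong\fr\ltimes\fl_1$ under which
\[q(R+L)=L+\chi(R)+Rv\qquad(R\in\fr,\ L\in\fl_1).\]
Here $\fl_2$ is a trivial module, $\chi:\fr/[\fr,\fr]\to\fl_2$ is onto, and $v\in\fl_3$ satisfies $\fr v=\fl_3$.
\end{lemma}

\begin{proof}
By \eqref{e:flat}, $\fl_1=q(\ker\rho)$ is a submodule. Choose an invariant complement and split it into its invariants $\fl_2$ and a module $\fl_3$ without invariants. The components $q_1,q_2,q_3$ of $q$ are $1$-cocycles. So $X\mapsto\rho(X)+q_1X$ is a homomorphism onto $\fr\ltimes\fl_1$, and its kernel is $\fk$. The maps $q_2,q_3$ descend to surjective cocycles of $\fr$. The cohomology of a reductive Lie algebra with values in a semisimple module without invariants vanishes \cite[Theorem 10]{HS}. Hence $q_3$ is a coboundary.
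\end{proof}

\subsection{The standard model}

Let $\Omega$ be the $2$-form on $\fh$ that equals $\omega_\fa$ on $\fa$ and has kernel $\fl$. Given $\rho$, write $X\cdot Z=-Z\circ\rho(X)$ for $Z\in\fl^*$. For a flat extension, $\rd$ and $\rd_\rho$ denote the differentials of $C^*(\fh)$ and $C^*(\fh,\fl^*)$. Define
\[\delta:C^k(\fh,\fl^*)\to C^{k+1}(\fh),\qquad \delta(\eta\otimes Z)=(Z\circ q)\wedge\eta .\]
For $k=2$ this reads $\delta\theta(X_1,X_2,X_3)=\sum_{\rm cycl}\theta(X_1,X_2)(qX_3)$.

\begin{definition}
$Z^2(\fl,\fa,\omega_\fa)$ is the set of pairs $(F,\theta)$, where $F$ is a flat extension and $\theta\in C^2(\fh,\fl^*)$ satisfies
\begin{equation}\label{e:cocycle}
\rd_\rho\theta=0,\qquad \delta\theta=\rd\Omega .
\end{equation}
\end{definition}

Consider any skewsymmetric bracket $[\cdot,\cdot]_\fh$ extending that of $\fa$, any linear $\rho:\fh\to\mathfrak{gl}(\fl)$ and any $\theta:\Lambda^2\fh\to\fl^*$. Put $F=([\cdot,\cdot]_\fh,\rho)$. The \emph{standard model} $\fd_{F,\theta}$ is the space $\fl^*\oplus\fh$ with
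\begin{align}
[Z_1+X_1,Z_2+X_2]&=X_1\cdot Z_2-X_2\cdot Z_1+\theta(X_1,X_2)+[X_1,X_2]_\fh,\label{e:bracket}\\
\omega(Z_1+X_1,Z_2+X_2)&=Z_1(qX_2)-Z_2(qX_1)+\Omega(X_1,X_2).\label{e:form}
\end{align}

\begin{theorem}\label{th:model}
$\fd_{F,\theta}$ is a symplectic Lie algebra if and only if $(F,\theta)\in Z^2(\fl,\fa,\omega_\fa)$. It is then a quadratic extension of $\fl$ by $\fa$ with $\fj=\fl^*$.
\end{theorem}

\begin{proof}
Formula \eqref{e:bracket} is that of an abelian extension. It satisfies the Jacobi identity if and only if $\fh$ is a Lie algebra, $\rho$ is a representation and $\rd_\rho\theta=0$. The form $\omega$ is non-degenerate, and $\rd\omega$ vanishes if two arguments lie in $\fl^*$. Moreover,
\begin{align*}
\rd\omega(X_1,X_2,Z)&=Z\big(q[X_1,X_2]_\fh-\rho(X_1)qX_2+\rho(X_2)qX_1\big),\\
\rd\omega(X_1,X_2,X_3)&=(\rd\Omega-\delta\theta)(X_1,X_2,X_3).
\end{align*}
The last assertion follows from $(\fl^*)^\bot=\fl^*\oplus\fa$.
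\end{proof}

For $\rho=0$ one recovers the cocycles $(\gamma,\epsilon,\xi)$ of \cite{Fi} by putting $\gamma(L)A=\theta(L,A)$ and $\epsilon=\theta|_{\fl\times\fl}$.

\begin{definition}
Let $(F,\theta)\in Z^2(\fl,\fa,\omega_\fa)$. A minimal ideal $M$ of $\fh$ is \emph{split} if $\rho(M)=0$ and there is a linear map $f:M\to\fl^*$ with
\[\theta(X,Y)=f([X,Y]_\fh)-X\cdot f(Y)\qquad(X\in\fh,\ Y\in M).\]
Let $\fw$ be the sum of the split minimal ideals. The cocycle is \emph{balanced} if
\begin{itemize}
\item[(a)] $\rho$ is semisimple, and
\item[(b)] $\fw$ is contained in $\fa$ and is non-degenerate for $\omega_\fa$.
\end{itemize}
The set of balanced cocycles is denoted by $Z^2(\fl,\fa,\omega_\fa)_\sharp$.
\end{definition}

\begin{theorem}\label{th:balanced}
The quadratic extension $\fd_{F,\theta}$ is balanced if and only if $(F,\theta)$ is balanced.
\end{theorem}

\begin{proof}
The equality $\fs\cap\fs^\bot=\fl^*$ holds if and only if $\fl^*\subset\fs\subset\fl^*\oplus\fa$ and $\fs/\fl^*$ is non-degenerate in $\fa$. The inclusion $\fl^*\subset\fs$ is equivalent to (a). So it suffices to show that (a) implies $\fs=\fl^*\oplus\fw$.

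A subspace meeting $\fl^*$ trivially is the graph of a linear map $f:M\to\fl^*$ with $M\subset\fh$. For $Y\in M$ we have
\[[Z,fY+Y]=-Y\cdot Z,\qquad [X,fY+Y]=X\cdot fY+\theta(X,Y)+[X,Y]_\fh .\]
So the graph is a minimal ideal exactly when $M$ is a minimal ideal of $\fh$ which is split by means of $f$. Every other minimal ideal lies in $\fl^*$.
\end{proof}

\subsection{Equivalence to the standard model}

\begin{theorem}\label{th:equiv}
Every quadratic extension of $\fl$ by $\fa$ is equivalent to $\fd_{F,\theta}$ for some $(F,\theta)\in Z^2(\fl,\fa,\omega_\fa)$.
\end{theorem}

\begin{proof}
Choose an isotropic complement $V_\fl$ of $\fj^\bot$ and put $V_\fa=(\fj\oplus V_\fl)^\bot$. Then $\fj^\bot=\fj\oplus V_\fa$. Identify $V_\fl$ with $\fl$ by $p$, $V_\fa$ with $\fa$ by $i$, and $\fj$ with $\fl^*$ by $Z\mapsto\omega(Z,\cdot)$. The form becomes \eqref{e:form}. Since $\fj$ is an abelian ideal, the bracket has the shape \eqref{e:bracket}. Since $i$ is a homomorphism, $[\cdot,\cdot]_\fh$ extends the bracket of $\fa$. Now apply Theorem \ref{th:model}.
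\end{proof}

\subsection{Equivalence classes}\label{s:classes}

Let $\mathcal C$ be the group of linear maps of $\fl^*\oplus\fa\oplus\fl$ that preserve $\omega$ and $\fl^*$ and induce the identity on the subquotients $\fa$ and $\fl$. As in \cite{Fi}, evaluating $\omega$ on pairs $(Z,L)$, $(A,L)$ and $(L_1,L_2)$ shows that its elements are
\[\Phi_{\tau,\sigma}=\begin{pmatrix}\id&\tau^*&\sigma+\frac12\tau^*\tau\\0&\id&\tau\\0&0&\id\end{pmatrix}.\]
Here $\tau:\fl\to\fa$ is linear, $\tau^*(A)(L)=\omega_\fa(\tau L,A)$, and $\sigma:\fl\to\fl^*$ is symmetric.

By Theorem \ref{th:model}, transport of the bracket defines an action of $\mathcal C$ on $Z^2(\fl,\fa,\omega_\fa)$. By Theorem \ref{th:balanced}, it preserves the balanced cocycles. To make the action explicit, write $\Phi_{\tau,\sigma}(Z+X)=Z+fX+TX$ with $f:\fh\to\fl^*$ and $T=\id+\tau q$. By \eqref{e:bracket}, the image $(F',\theta')$ of $(F,\theta)$ is given by
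\begin{equation}\label{e:action}
[TX,TY]'_\fh=T[X,Y]_\fh,\qquad\rho'(TX)=\rho(X),\qquad\theta'(TX,TY)=(\theta-\rd_\rho f)(X,Y).
\end{equation}
Note that $\sigma$ can act nontrivially when $\rho\ne0$. We put
\[H^2(\fl,\fa,\omega_\fa)=Z^2(\fl,\fa,\omega_\fa)/\mathcal C,\qquad H^2(\fl,\fa,\omega_\fa)_\sharp=Z^2(\fl,\fa,\omega_\fa)_\sharp/\mathcal C .\]

\begin{theorem}\label{th:classes}
The equivalence classes of quadratic extensions of $\fl$ by $\fa$ correspond bijectively to $H^2(\fl,\fa,\omega_\fa)$. The balanced ones correspond to $H^2(\fl,\fa,\omega_\fa)_\sharp$.
\end{theorem}

\begin{proof}
An equivalence between standard models is an element of $\mathcal C$ that respects the brackets. So the claim follows from Theorems \ref{th:model}--\ref{th:equiv}.
\end{proof}

We next show that the dependence on $\theta$ is a matter of linear algebra. Fix a flat extension $F$. Since $q$ is a $1$-cocycle, the Leibniz rule gives $\rd\delta=-\delta\rd_\rho$. The image of $\delta$ is the space $C^{k+1}(\fh;\fa)$ of forms whose restriction to $\fa$ is zero. Thus $K_F=\ker\delta$ is a subcomplex, and
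\begin{equation}\label{e:ses}
0\to K_F^k\to C^k(\fh,\fl^*)\xrightarrow{\ \delta\ }C^{k+1}(\fh;\fa)\to0
\end{equation}
is exact. As $\omega_\fa$ is closed, $\rd\Omega=\delta\theta_0$ for some $\theta_0$. Then $\delta\rd_\rho\theta_0=0$, and the class
\[o(F)=[\rd_\rho\theta_0]\in H^3(K_F)\]
does not depend on $\theta_0$. Let $\Gamma_F$ be the vector space of all $\tau:\fl\to\fa$ such that $\rho\circ\tau=0$ and $\tau q$ is a derivation of $\fh$.

\begin{theorem}\label{th:linear}
The equations \eqref{e:cocycle} have a solution $\theta$ if and only if $o(F)=0$. In that case the solutions modulo $\rd_\rho K_F^1$ form an affine space $\mathcal E_F$ over $H^2(K_F)$, on which $\Gamma_F$ acts affinely. Moreover,
\[H^2(\fl,\fa,\omega_\fa)\cong\coprod_{F}\mathcal E_F/\Gamma_F,\]
where $F$ runs through representatives of the $\operatorname{Hom}(\fl,\fa)$-orbits of flat extensions with $o(F)=0$.
\end{theorem}

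\begin{proof}
The solutions of \eqref{e:cocycle} are the cochains $\theta_0+\kappa$ with $\kappa\in K_F^2$ and $\rd_\rho\kappa=-\rd_\rho\theta_0$. This gives the existence criterion and the affine space.

We have $\delta f(X,Y)=f(Y)(qX)-f(X)(qY)$, so $K_F^1=\{\sigma q\mid\sigma\text{ symmetric}\}$. By \eqref{e:action}, the normal subgroup $\{\Phi_{0,\sigma}\}$ of $\mathcal C$ fixes $F$ and translates $\theta$ by $\rd_\rho K_F^1$. The quotient group is $\operatorname{Hom}(\fl,\fa)$. It remains to see that the stabilizer of $F$ in this group is $\Gamma_F$.

Put $D=\tau q$. Then $\tau$ fixes $F$ if and only if $\rho\circ\tau=0$ and
\[D[X,Y]=[DX,Y]+[X,DY]+[DX,DY].\]
Assume $\rho\circ\tau=0$. Then $D[DX,Y]=0$ by \eqref{e:flat}, and $D^2=0$. Replace $X$ by $DX$, either in the displayed identity or in the derivation identity. In both cases we get $[DX,DY]=0$. So the two identities are equivalent.
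\end{proof}

For $\fa=0$, the group $H^2(K_F)$ is the Lagrangian extension cohomology of \cite{BC}.

\subsection{Isomorphism classes of symplectic Lie algebras}\label{s:iso}

Let $G=GL(\fl)\times\Aut(\fa,\omega_\fa)$. An element $(S,U)$ acts on $\fl^*\oplus\fa\oplus\fl$ by the symplectic map $(S^{-1})^*\oplus U\oplus S$. These maps normalize $\mathcal C$. By Theorems \ref{th:model} and \ref{th:balanced}, transport of the bracket therefore defines an action of $G$ on $H^2(\fl,\fa,\omega_\fa)_\sharp$.

\begin{theorem}\label{th:main}
Let $\Isom(2n)$ be a system of representatives for the isomorphism classes of all symplectic Lie algebras of dimension $2n$. The toral algebras and the standard models define a bijection
\[\Tor(2n)\;\sqcup\;\coprod_{m=1}^n\ \coprod_{(\fa,\omega_\fa)\in\Isom(2n-2m)}H^2(\R^m,\fa,\omega_\fa)_\sharp/G\;\longrightarrow\;\Isom(2n).\]
The term indexed by $(m,\fa)$ corresponds to the algebras with $\dim\fj(\fg)=m$ and $\fj(\fg)^\bot/\fj(\fg)\cong\fa$.
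\end{theorem}

\begin{proof}
Isomorphisms preserve $\fj(\fg)$, so $m$ and the class of $\fa$ are invariants of $\fg$. The case $m=0$ is settled by Theorem \ref{th:toral} and Lemma \ref{l:blocks}. Let $m\ge1$. By Theorem \ref{th:classes}, an algebra with invariants $(m,\fa)$ is isomorphic to a balanced standard model. Classes in one $G$-orbit give isomorphic algebras by the definition of the action.

Conversely, let $\Phi$ be an isomorphism between two balanced standard models. It preserves $\fl^*$, because this is the canonical ideal of both. Hence it preserves $\fl^*\oplus\fa$ and induces maps $S\in GL(\fl)$ and $U\in\Aut(\fa,\omega_\fa)$. Then $\Phi\circ(S,U)^{-1}\in\mathcal C$, so the two classes lie in one $G$-orbit.
\end{proof}

Apart from the list of blocks, all of the above holds with the same proofs over any field of characteristic zero, with the algebraic closure in place of $\C$.

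\begin{example}
Let $\fa=0$, let $\fh$ be reductive, and let $\rho$ be faithful, semisimple and without invariants. Then $o(F)=0$, $\Gamma_F=0$, and all cocycles are balanced. By \cite[Theorem 10]{HS} and \eqref{e:ses}, $H^2(K_F)\cong H^2(\fh)\cong\Lambda^2\fz(\fh)^*$. The resulting algebras have trivial center. They are classified by the orbits on $\Lambda^2\fz(\fh)^*$ of the stabilizer of $F$ in $GL(\fl)$. For $\fh=\R^m$ and $\rho(X)=\diag(X)$, we obtain symplectic forms on $\aff(1)^m$ classified by $\Lambda^2\R^m/S_m$.
\end{example}

\begin{remark}\label{rem:aff}
For metric Lie algebras without simple ideals, one reduction leads to an abelian algebra \cite{KO}. The following known example (see \cite{BC}) shows that no choice of ideals gives a bounded number of steps here. The algebra $\aff(n)=\mathfrak{gl}(n,\R)\ltimes\R^n$ has an exact symplectic form $\rd\eta$. Its only nonzero abelian ideal is $\R^n$. The reduction is the stabilizer of $\eta|_{\R^n}$ in $\mathfrak{gl}(n,\R)$, which is $\aff(n-1)$ with an exact form. So $n$ reductions are needed to reach a toral algebra.
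\end{remark}

\subsection{Unimodular symplectic Lie algebras}\label{s:unimod}

We use two known facts. A unimodular symplectic Lie algebra is solvable \cite[Theorem 11]{Chu}. The Cartan subalgebras of a solvable Lie algebra are conjugate under inner automorphisms \cite[VII, \S3]{Bo}.

Let $\fc$ be a Cartan subalgebra of a solvable Lie algebra $\fg$, with Fitting decomposition $\fg=\fc\oplus\fm$ and generalized weight spaces $\fg_\C^\chi$. By Lie's theorem each weight $\chi$ extends to a character of $\fg$. The extension is unique because $\fm\subset[\fg,\fg]$. Let $\varphi_\fc(X)\in\mathfrak{gl}(\fg)$ act on $\fg_\C^\chi$ as $\chi(X)$. The map $\varphi_\fc$ is linear and vanishes on $[\fg,\fg]$. For $X\in\fc$, it gives the semisimple part of $\ad X$. Its image $\ft=\varphi_\fc(\fc)$ consists of commuting semisimple derivations, and $\fg^\ft=\fc$, $\ft\fg=\fm$. We call $\fc$ \emph{adapted} to $\omega$ if $\ft\subset\fsp(\fg,\omega)$.

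\begin{lemma}\label{l:adapted}
A unimodular symplectic Lie algebra has an adapted Cartan subalgebra, and any two are conjugate under $\Aut(\fg,\omega)$.
\end{lemma}

\begin{proof}
We use a finite-dimensional form of Moser's argument \cite{Mo}. Let $\dim\fg=2n$. Unimodularity means that $\rd$ vanishes on $(2n-1)$-forms. So $(\omega+\rd\eta)^n=\omega^n$ for all $\eta\in\fg^*$, and the affine space $\mathcal A=\omega+\rd\fg^*$ consists of symplectic forms. For $\omega'\in\mathcal A$ we have $X\cdot\omega'=\rd(\iota_X\omega')$, and $\iota_X\omega'$ runs through $\fg^*$. Hence the group of inner automorphisms acts on $\mathcal A$ with open orbits. As $\mathcal A$ is connected, it acts transitively.

Take any Cartan subalgebra $\fc$. For $X\in\fc$, the action of $\varphi_\fc(X)$ on $2$-forms is the semisimple part of the action of $X$, hence a polynomial in it without constant term. So $\ft$ maps closed forms to exact ones, and the $\ft$-invariant component $\omega_0$ of $\omega$ lies in $\mathcal A$. Write $\omega_0=\Phi^*\omega$ with $\Phi$ inner. Then $\Phi(\fc)$ is adapted to $\omega$.

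Now let $\fc$ and $\Phi(\fc)$ be adapted to $\omega$, with $\Phi$ inner. Then $\omega$ and $\Phi^*\omega$ lie in the affine space $\mathcal A^\ft=\omega+\rd\big((\fg^*)^\ft\big)$. The group generated by $\exp\ad\fc$ commutes with $\ft$, so it acts on $\mathcal A^\ft$. For $\omega'\in\mathcal A^\ft$, the isomorphism $X\mapsto\iota_X\omega'$ is $\ft$-equivariant and therefore maps $\fc$ onto $(\fg^*)^\ft$. Again all orbits are open and the action is transitive. Thus $\Phi^*\omega=\Psi^*\omega$ for an automorphism $\Psi$ with $\Psi(\fc)=\fc$. The automorphism $\Phi\Psi^{-1}$ preserves $\omega$ and maps $\fc$ to $\Phi(\fc)$.
\end{proof}

\begin{definition}
Let $(\fn,\omega)$ be nilpotent and symplectic. $\mathcal M(\fn,\omega)$ is the set of linear maps $\varphi:\fn\to\mathfrak{der}(\fn)\cap\fsp(\fn,\omega)$ such that $\ft=\varphi(\fn)$ consists of commuting semisimple maps and $\varphi([\fn,\fn]+\ft\fn)=0$. The \emph{modification} $\fn_\varphi$ is the space $(\fn,\omega)$ with the bracket
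\begin{equation}\label{e:mod}
[X,Y]_\varphi=[X,Y]_\fn+\varphi(X)Y-\varphi(Y)X .
\end{equation}
\end{definition}

\begin{theorem}\label{th:unimod}
Let $\mathfrak A(2n)$ be a system of representatives for the nilpotent symplectic Lie algebras of dimension $2n$. The assignment $\varphi\mapsto\fn_\varphi$ induces a bijection from
\[\coprod_{(\fn,\omega)\in\mathfrak A(2n)}\mathcal M(\fn,\omega)/\Aut(\fn,\omega)\]
onto the set of isomorphism classes of unimodular symplectic Lie algebras of dimension $2n$.
\end{theorem}

\begin{proof}
For any linear $\varphi$ with values in $\fsp(\omega)$, the expression $\omega(\varphi(X)Y,Z)$ is symmetric in $Y$ and $Z$. Hence $\sum_{\rm cycl}\omega(\varphi(X)Y-\varphi(Y)X,Z)=0$. So $\omega$ is closed for one of the two brackets in \eqref{e:mod} if and only if it is closed for the other.

Let $\varphi\in\mathcal M(\fn,\omega)$. The graph of $\varphi$ contains the derived algebra of $\ft\ltimes\fn$. It is therefore a solvable Lie algebra, and its bracket is \eqref{e:mod}. Put $\fc=\fn^\ft$. Then $\fn=\fc\oplus\ft\fn$ and $\ft=\varphi(\fc)$. For $X\in\fc$, the adjoint map in $\fn_\varphi$ is $\varphi(X)+\ad_\fn X$. The two summands commute, so this is its Jordan decomposition. Hence $\fc$ is a Cartan subalgebra of $\fn_\varphi$ with $\fm=\ft\fn$ and $\varphi_\fc=\varphi$. In particular it is adapted. The trace of the adjoint representation vanishes on $\fc$ and on $\fm\subset[\fn_\varphi,\fn_\varphi]$. So $\fn_\varphi$ is unimodular.

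For surjectivity, let $\fg$ be unimodular and symplectic. Choose an adapted $\fc$ and put $\varphi=\varphi_\fc$. The subspace $\fn=\{X-\varphi(X)\mid X\in\fg\}$ of the solvable algebra $\ft\ltimes\fg$ contains the derived algebra, so it is an ideal. The weights of the adjoint representation of $\ft\ltimes\fg$ vanish on $\fm$. They also vanish on $X-\varphi(X)$ for $X\in\fc$, since this element acts nilpotently. So $\fn$ is nilpotent. The identification $X\mapsto X-\varphi(X)$ of $\fg$ with $\fn$ is $\ft$-equivariant, and it gives $[X,Y]_\fn=[X,Y]-\varphi(X)Y+\varphi(Y)X$. Thus $(\fn,\omega)$ is symplectic, $\varphi\in\mathcal M(\fn,\omega)$ and $\fg=\fn_\varphi$.

For injectivity, let $\Phi:\fn_\varphi\to\fn'_{\varphi'}$ be an isomorphism. By Lemma \ref{l:adapted} we may assume that $\Phi(\fc)=\fc'$. Then $\Phi$ carries $\varphi=\varphi_\fc$ to $\varphi'=\varphi_{\fc'}$. By \eqref{e:mod} it is also an isomorphism $\fn\to\fn'$.
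\end{proof}

Together with Fischer's scheme for $\mathfrak A(2n)$, this classifies the unimodular algebras by central quadratic extensions followed by one modification.

\section{Unimodular symplectic Lie algebras of dimension six}\label{s:six}

Let $\fg$ be unimodular, symplectic, six-dimensional and not nilpotent. Let $\fc$ be an adapted Cartan subalgebra and $\varphi=\varphi_\fc$. The sum $\fg=\fc\oplus\fm$ is orthogonal, so $\dim\fc\in\{2,4\}$, and the weights on $\fm$ come in pairs $\pm\chi$. By Lemma \ref{l:adapted}, it suffices to consider isomorphisms that respect this decomposition.

For $X\in\fc$ write $\psi(X)=\ad X|_\fm=\varphi(X)|_\fm+\nu(X)$, where $\nu(X)$ is nilpotent. Closedness of $\omega$ gives
\begin{equation}\label{e:mm}
\omega([u,v],X)=-\omega(\psi(X)u,v)-\omega(u,\psi(X)v)\qquad(u,v\in\fm,\ X\in\fc).
\end{equation}
Here $\psi$ may be replaced by $\nu$. If $[\fm,\fm]\subset\fc$, then $\fg$ is determined by $\fc$ and $\psi$, and we denote it by $\fg(\fc,\psi)$. If $\psi$ has values in $\fsp(\fm)$, this is the semidirect product of $\fc$ with the abelian ideal $\fm$.

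In each algebra found below, $\fc$ is nilpotent, its weights on $\fm$ are nonzero, and the semisimple parts of the $\psi(X)$ lie in $\fsp(\fm)$. So each of them is unimodular and has $\fc$ as an adapted Cartan subalgebra.

\subsection{Case $\dim\fc=4$}

The weight spaces in $\fm_\C$ are lines, so $\nu=0$. The weights show that $[\fm,\fm]\subset\fc$, and then \eqref{e:mm} gives $[\fm,\fm]=0$. In a suitable Darboux basis of $\fm$ we have
\[\psi=\omega(z,\cdot)\otimes J,\qquad J\in\{\mH,\mE\},\quad 0\ne z\in[\fc,\fc]^\bot\cap\fc .\]
Under $SL(2,\R)$ the matrix $\mH$ is conjugate to $-\mH$, whereas $\mE$ is not conjugate to $-\mE$. So we need the $\Aut(\fc,\omega)$-orbits of $z$, up to sign if $J=\mH$. There are three nilpotent symplectic Lie algebras of dimension four \cite{Ov,Fi}. We write them in a basis $a_1,\dots,a_4$ with dual basis $\alpha^1,\dots,\alpha^4$.

For $\fc=\R^4$ there is one orbit.

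Let $\fc=\fh_3\oplus\R$, with $[a_1,a_2]=a_3$ and $\omega=\alpha^1\wedge\alpha^4+\alpha^2\wedge\alpha^3$. Automorphisms preserve the flag $\R a_3\subset\Span\{a_3,a_4\}\subset\Span\{a_1,a_3,a_4\}=[\fc,\fc]^\bot$. The bracket and the form force their diagonal entries to be $(r^{-2},r,r^{-1},r^2)$, and these diagonal maps are automorphisms for all $r\neq0$. So are the maps
\[a_1\mapsto a_1+ta_4;\qquad (a_1,a_2)\mapsto(a_1+ta_3,a_2+ta_4);\qquad (a_2,a_4)\mapsto(a_2+ta_1,a_4-ta_3),\]
which fix the remaining basis vectors. The orbits are therefore represented by $\pm a_1$, $\pm a_4$ and $a_3$.

Let $\fc=\fn_4$, with $[a_4,a_1]=a_2$, $[a_4,a_2]=a_3$ and $\omega=\alpha^1\wedge\alpha^2+\alpha^3\wedge\alpha^4$. Then $[\fc,\fc]^\bot=\Span\{a_2,a_3\}$. Automorphisms preserve the center, the derived algebra and its centralizer. Their diagonal entries are $(r,rs,rs^2,s)$, and the form gives $r^2s=rs^3=1$, so $r=s=1$. For every $t$,
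\[(a_1,a_2,a_3,a_4)\mapsto(a_1+ta_2,\ a_2+ta_3,\ a_3,\ a_4+ta_1+t^2a_2)\]
is an automorphism. The orbits are represented by $pa_2$ and $pa_3$ with $p\ne0$.

\subsection{Case $\dim\fc=2$, $\nu=0$}

Now $\fc$ is abelian, and $[\fm,\fm]\subset\fm$ by \eqref{e:mm}. We write $x,y$ for a basis of $\fc$ with $\omega(x,y)=1$.

Suppose first that $[\fm,\fm]=0$. By Lemma \ref{l:blocks}, $\psi=\lambda\otimes J_1+\mu\otimes J_2$ with $\lambda,\mu\ne0$, for exactly one row of the following table. The pair $(\lambda,\mu)$ is unique up to $Sp(\fc)$ and the operations in the last column.
\[\begin{array}{c|c|c|l}
\text{type}&\fm&(J_1,J_2)&\text{operations}\\\hline
hh&\R^2\perp\R^2&(\mH\oplus0,\ 0\oplus\mH)&\text{either sign, interchange}\\
he&\R^2\perp\R^2&(\mH\oplus0,\ 0\oplus\mE)&\text{sign of }\lambda\\
ee&\R^2\perp\R^2&(\mE\oplus0,\ 0\oplus\mE)&\text{interchange}\\
c&\C^2&(\mH,\ i\mH)&\text{either sign}
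\end{array}\]
An independent pair is $Sp(\fc)$-equivalent to $(x^*,py^*)$ for a unique $p\ne0$. Each operation changes the sign of $p$. A dependent pair is equivalent to $(x^*,px^*)$ for a unique $p\ne0$. Here a change of sign replaces $p$ by $-p$, and the interchange replaces $p$ by $1/p$.

Suppose now that $[\fm,\fm]\ne0$. Then two weight vectors, of weights $\chi$ and $\chi'$, have a nonzero bracket in $\fm_\C$. This is impossible if there are only two weights. So there are four, each of multiplicity one, and they are $\pm\chi,\pm\chi'$. Hence $\chi+\chi'\in\{-\chi,-\chi'\}$, and the weights have the form $\pm\lambda,\pm2\lambda$ with $\bar\lambda=\pm\lambda$.

Choose vectors $e_k$ of weight $k\lambda$ with $\omega(e_1,e_{-1})=\omega(e_2,e_{-2})=1$. The only possible nonzero brackets in $\fm_\C$ are
\[[e_2,e_{-1}]=ae_1,\qquad[e_{-2},e_1]=be_{-1}.\]
The Jacobi identity for $e_2,e_{-2},e_1$ gives $ab=0$. If $\bar\lambda=-\lambda$, conjugation shows that $a$ and $b$ vanish together, a contradiction. So $\lambda$ is real and the $e_k$ can be chosen real. After replacing $\lambda$ by $-\lambda$ if necessary and rescaling, we have $a=1$ and $b=0$. Choosing $x,y$ with $\lambda=x^*$ gives the single algebra
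\begin{equation}\label{e:exc}
[x,e_k]=ke_k\quad(k=\pm1,\pm2),\qquad[e_2,e_{-1}]=e_1 .
\end{equation}
It satisfies the Jacobi identity, and $\omega$ is closed on it.

\subsection{Case $\dim\fc=2$, $\nu\ne0$}

Some weight now has multiplicity two. So $\fm_\C=W_+\oplus W_-$, where $W_\pm$ are dual Lagrangian planes of weights $\pm\chi$, and $\bar\chi=\pm\chi$. Thus $\varphi=\lambda\otimes J$ on $\fm$ with $J^2=\pm1$, and $(\lambda,J)$ is unique up to a common sign. Choose $x,y$ with $\omega(x,y)=1$ and $\lambda=x^*$. Put $A=\nu(x)$ and $C=\nu(y)$. These maps commute, preserve $W_\pm$ and have square zero.

The weights show that $[\fm,\fm]\subset\fc$. Since $\varphi$ vanishes on $[\fg,\fg]$, even $[\fm,\fm]\subset\R y$. By \eqref{e:mm},
\begin{equation}\label{e:kappa}
C\in\fsp(\fm),\qquad[u,v]=\big(\omega(Au,v)+\omega(u,Av)\big)y .
\end{equation}
The derivation $\ad x-\varphi(x)$ kills $y$. Applying it to \eqref{e:kappa} gives $\omega(Au,Av)=0$.

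We claim that there is a unique Lagrangian plane $\Lambda\subset\fm$ such that $\Lambda_\C$ meets each $W_\pm$ in a line and $\im\nu(X)\subset\Lambda\subset\ker\nu(X)$ for all $X\in\fc$.
\begin{itemize}
\item If $C\ne0$, then $C$ is nonzero on both $W_\pm$, and on each of them $A$ is a multiple of $C$. Take $\Lambda=\im C=\ker C$.
\item If $C=0$ and $A$ is nonzero on both $W_\pm$, take $\Lambda=\im A=\ker A$.
\item If $C=0$ and $A$ vanishes on $W_-$, say, then $W_\pm$ are defined over $\R$. Take the sum of $\im A$ and its annihilator in $W_-$.
\end{itemize}
Since $\nu\ne0$, one of the two lines is determined, and the other is its annihilator. This proves uniqueness.

As $J$ is semisimple, $\Lambda$ has a $J$-invariant Lagrangian complement. So we may write $\fm=\R^2\oplus\R^2$, where $\Lambda$ is the first summand,
\begin{equation}\label{e:formm}
\omega((u,u'),(v,v'))=u\cdot v'-u'\cdot v,
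\end{equation}
and $J=\diag(J_0,-J_0^T)$ with $J_0\in\{\mH,\mE\}$. Then $\nu(X)(u,u')=(B(X)u',0)$, where $J_0B(X)+B(X)J_0^T=0$ and $B(y)$ is symmetric. The solutions of this equation are spanned by $\mE$ and $\mS$, where $\mS=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ for $J_0=\mH$ and $\mS=\id$ for $J_0=\mE$. Hence
\begin{equation}\label{e:psi}
\psi(x)=\begin{pmatrix}J_0&a\mS+b\mE\\0&-J_0^T\end{pmatrix},\qquad\psi(y)=\begin{pmatrix}0&c\mS\\0&0\end{pmatrix},\qquad(a,b,c)\ne0 .
\end{equation}

Conversely, each such $\psi$ is a representation and defines a symplectic Lie algebra $\fg(\fc,\psi)$. Indeed, the bracket \eqref{e:kappa} is $J$-invariant and factors through $\fm/\Lambda$, which gives the Jacobi identity on $\fc\times\fm\times\fm$. On $\fm\times\fm\times\fm$ the Jacobi expression is an alternating trilinear map on the plane $\fm/\Lambda$, so it vanishes. The form is closed by \eqref{e:mm}.

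It remains to see how $(a,b,c)$ depends on our choices. The basis $(x,y)$ can be replaced by $\varepsilon(x+ty,y)$ with $\varepsilon=\pm1$. The coordinates on $\Lambda$ can then be changed by any $Q$ with $QJ_0Q^{-1}=\varepsilon J_0$, which acts by $B\mapsto QBQ^T$. The complement plays no role, because $B$ describes a map $\fm/\Lambda\to\Lambda$.

For $\varepsilon=1$, the matrix $Q$ is diagonal if $J_0=\mH$, and a multiple of a rotation if $J_0=\mE$. In both cases it multiplies $\mS$ and $\mE$ by $\det Q$. For $\varepsilon=-1$, one admissible choice is $Q=\mS$ if $J_0=\mH$, and $Q=\mH$ if $J_0=\mE$. So the equivalence of parameters is generated by
\[(a,b,c)\mapsto(a+tc,b,c),\qquad(a,b,c)\mapsto(-a,b,-c),\qquad(a,b,c)\mapsto r(a,b,c),\]
where $r\ne0$ for $J_0=\mH$ and $r>0$ for $J_0=\mE$.

\subsection{The list}

The three cases together prove the following theorem.

\begin{theorem}\label{th:list}
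Every six-dimensional unimodular symplectic Lie algebra that is not nilpotent is isomorphic to exactly one of the following.
\begin{enumerate}
\item $\fg(\fc,\omega(z,\cdot)\otimes J)$ with $\fm=\R^2$ and $z$ as in the table:
\[\begin{array}{c|l|l}
\fc&J=\mH&J=\mE\\\hline
\R^4&a_1&a_1\\
\fh_3\oplus\R&a_1,\ a_3,\ a_4&\pm a_1,\ a_3,\ \pm a_4\\
\fn_4&pa_2,\ pa_3\quad(p>0)&pa_2,\ pa_3\quad(p\ne0)
\end{array}\]
\item $\fg(\R^2,\psi)$ with $\psi(x)=J_1$, $\psi(y)=pJ_2$ and $p>0$, of type $hh$, $he$, $ee$ or $c$.
\item $\fg(\R^2,\psi)$ with $\psi(x)=J_1+pJ_2$ and $\psi(y)=0$. Here $0<p\le1$ for type $hh$, $0<|p|\le1$ for type $ee$, and $p>0$ for types $he$ and $c$.
\item The algebra \eqref{e:exc}, with $\omega=x^*\wedge y^*+e_1^*\wedge e_{-1}^*+e_2^*\wedge e_{-2}^*$.
\item $\fg(\R^2,\psi)$ with $\fm$ and $\psi$ as in \eqref{e:formm} and \eqref{e:psi}, where either
\begin{itemize}
\item $J_0=\mH$ and $(a,b,c)$ is $(0,1,0)$, $(1,p,0)$ or $(0,p,1)$ with $p\ge0$, or
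\item $J_0=\mE$ and $(a,b,c)$ is $(0,\pm1,0)$, $(1,p,0)$ or $(0,p,1)$ with $p\in\R$.
\end{itemize}
\end{enumerate}
\end{theorem}

\end{document}
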